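\documentclass[a4paper,USenglish]{lipics-v2019}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Nearly Square-Root Update Time for the Size and the Volume of a Convex Hull in Three Dimensions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dynamic Size and Volume of a 3-D Convex Hull}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study how to maintain the \emph{number of vertices} and the \emph{volume} of the convex hull of $n$ points in $\R^3$ under insertions and deletions of points. Local queries to such a hull can be answered in polylogarithmic time, but for these two global measures the best update time so far is near $n^{11/12}$~\cite{Chan20}. We develop a data structure with expected amortized $O(n^{1/2+\eps})$ update time and expected $O(n^{1+\eps})$ space, for any fixed $\eps>0$. A smaller exponent within the same space would improve on circular range counting in the plane. We also maintain the Hausdorff distance from a point set to a set of sites under general distance functions in expected amortized $O(n^{3/4+\eps})$ time. This improves the known bound even for point sites in the Euclidean metric.

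To obtain these results, we take the classical \emph{vertical shallow cuttings of linear size} for planes (for the Hausdorff distance, those that Liu~\cite{Liu22} developed for general distance functions) and read their level as a budget of deletions. One application of the cuttings isolates about $\sqrt n$ points that are too expensive to update explicitly. A second application localizes the interaction between these points and the others. We evaluate this interaction with \emph{implicit plane sections}: after near-linear preprocessing, the section of a convex polytope of size $s$ with a query plane can be built in $O(s^{1/2+\eps})$ expected time, in a form that supports sums along any of its arcs in polylogarithmic time.
\end{abstract}

\section{Introduction}\label{sec-ind}

Ever since Overmars and van Leeuwen (1981)~\cite{OvermarsL81}, the \emph{dynamic convex hull} problem has been a basic problem in computational geometry: maintain the convex hull of $n$ points under insertions and deletions. In the plane, their data structure maintains the hull itself, and hence its size and its area, in $O(\log^2 n)$ time per update. In three dimensions, every single update may replace $\Omega(n)$ facets. \emph{Local} queries, such as finding the extreme point in a given direction, can nevertheless be supported in polylogarithmic time~\cite{Chan10,Chan20,KaplanMRSS20,Wang26}.

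\emph{Global} measures of the hull are much less understood. Chan~\cite{Chan03} first obtained a sublinear update time, near $n^{7/8}$, in the semi-online model, where the deletion time of a point is revealed at its insertion. He later gave the first fully dynamic data structure for the size and the volume, with amortized update time near $n^{11/12}$~\cite{Chan20}. To our knowledge, neither exponent has been improved, and it has remained open how far they can be reduced. Our main contribution is to bring both down to $1/2+\eps$, the exponent of planar range counting with near-linear space.

By duality, points become planes, and facets of the hull become vertices of an envelope of planes. Our task is thus to maintain a weighted count of the vertices of a lower envelope.

\subparagraph{Shallow Cuttings.}
The \emph{level} of a point in $\R^3$ is the number of planes strictly below it. A \emph{$k$-shallow cutting} is a set of disjoint, downward unbounded vertical prisms that covers all points of level at most $k$. Matou\v{s}ek~\cite{Matousek92b} showed that $O(n/k)$ cells suffice, each meeting $O(k)$ planes. Chan~\cite{Chan00} made the cells vertical prisms, and Chan and Tsakalidis~\cite{ChanT16} gave an optimal deterministic construction. A $k$-shallow cutting still covers the lower envelope after any $k$ deletions. This property underlies the dynamic structures for local queries~\cite{AgarwalM95,Chan10}.

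\subparagraph{Generalization.}
Agarwal et~al.~\cite{AgarwalES99} and Kaplan et~al.~\cite{KaplanMRSS20} extended shallow cuttings from planes to the graphs of general distance functions. Liu~\cite{Liu22} obtained cuttings for such surfaces that are both vertical and of linear size. His key observation is that a cell lying above \emph{many} surfaces of a random sample is very unlikely to lie above only \emph{few} surfaces of the input. Hence the cells needed to cover the shallow points lie above few sample surfaces, and they overlap little.

\subparagraph{Other Related Results.}
Chan~\cite{Chan03,Chan20} also studied the dynamic Hausdorff distance between two planar point sets, with update times no better than $n^{5/6}$. Allen et~al.~\cite{AllenBIL17} proved that a planar Voronoi diagram, which is a special lower envelope, undergoes amortized $O(\sqrt n)$ combinatorial changes per insertion. Arseneva et~al.~\cite{ArsenevaIKLZ20} carried out these changes in time near $n^{3/4}$. The latter two results do not allow deletions.

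\subsection{Our Contributions}

\subparagraph{Size and Volume.}
We maintain the numbers of vertices, edges and facets of the hull, and its volume, in expected amortized $O(n^{1/2+\eps})$ time per update (Theorem~\ref{thm-main}); see Table~\ref{tb-results}.

Like Chan~\cite{Chan03,Chan20}, we split the planes into many \emph{good} ones, whose envelope is stored explicitly, and few \emph{bad} ones. We first show that about $q$ bad planes can be traded for about $n/q$ explicit changes per update (Theorem~\ref{thm-good-bad}). If each bad plane then made one range query per update, even at a cost of only $\sqrt n$, balancing $q\sqrt n$ against $n/q$ would give $n^{3/4}$. To reach $\sqrt n$, we need $q\approx\sqrt n$, and each bad plane may take only about constant time per update.

Two ingredients achieve this. The first is the implicit plane section (Theorem~\ref{thm-section}). It is built once for a bad plane, and it then quickly reports how the current facet on that plane cuts a fixed set of good edges. However, the good edges keep changing, and we cannot afford new sections for all bad planes after each change. The second ingredient is a shallow cutting of the \emph{bad} planes in which every segment meets few cells (Lemma~\ref{lem-line}). It confines each section to one small cell, and it stays valid just long enough to pay for the sections (Lemma~\ref{lem-static}).

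\subparagraph{Hausdorff Distance.}
Through Liu's cuttings, Theorem~\ref{thm-good-bad} also holds for general distance functions. We use it to maintain the directed Hausdorff distance from a point set to a set of sites, such as disjoint line segments or disks, in expected amortized $O(n^{3/4+\eps})$ time (Theorem~\ref{thm-hausdorff}).

\begin{table}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Problem & Old Bound~\cite{Chan20} & New Bound (ours)\\
\hline\hline
Size of a 3-D convex hull & near $n^{11/12}$ & $n^{1/2+\eps}$\\
\hline
Volume of a 3-D convex hull & near $n^{11/12}$ & $n^{1/2+\eps}$\\
\hline
Hausdorff distance, Euclidean point sites & $n^{5/6}$ or more & $n^{3/4+\eps}$\\
\hline
Directed Hausdorff distance, general sites & --- & $n^{3/4+\eps}$\\
\hline
\end{tabular}
\caption{Amortized update times in the fully dynamic setting. Our bounds hold in expectation.}\label{tb-results}
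\end{table}

\medskip
Section~\ref{sec-cutting} derives two tools from shallow cuttings, and Section~\ref{sec-section} develops implicit plane sections. Section~\ref{sec-DS} combines them into the data structure for the hull. Section~\ref{sec-hausdorff} treats the Hausdorff distance, and Section~\ref{sec-conclusion} discusses what remains open. We work in the real RAM and assume that the input is in general position. The notation $O^*(\cdot)$ hides a factor $n^{\eps}$, where $\eps>0$ can be made arbitrarily small by the choice of constants. We use the Dobkin--Kirkpatrick hierarchy~\cite{DobkinK90} to intersect a line with a convex polytope, and to find an extreme vertex, in logarithmic time.

\section{Shallow Cutting}\label{sec-cutting}

We first state the cuttings on which we rely. Then, we use them to separate a few bad surfaces from the good ones. Finally, we transform a cutting for planes so that every segment meets few of its cells.

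\subsection{Surfaces and Their Cuttings}\label{sub-surfaces}

A \emph{surface} is the graph of a function on $\R^2$. We consider two families. The first consists of the non-vertical planes. The second consists of \emph{general distance functions} in the sense of~\cite{Liu22}. There, the sites are pairwise disjoint compact convex sets, the sites and the distance measure have constant description complexity, and the lower envelope of any $m$ of the surfaces has complexity $O(m)$.

For a set $F$ of surfaces, let $P(F)$ be the set of points lying on or below all of them. A \emph{prism} is the set of points on or below a surface patch of constant description complexity; for planes, the patch is a possibly unbounded triangle. We also allow $\R^3$ as a prism. Common boundary points of prisms are assigned by a fixed lexicographic rule, so the prisms of a cutting are disjoint as point sets. Since a prism is closed downward, a surface that passes below one of its points meets it.

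\begin{lemma}[\cite{Matousek92b,Chan00,ChanT16,Liu22}]\label{lem-cutting}
Let $F$ be a set of $m$ surfaces. Let $k\geq 1$ for planes, and let $k\geq 64\log m$ for general distance functions. There is a $k$-shallow cutting of $F$ with $O(1+m/k)$ prisms, each meeting $O(k)$ surfaces. The prisms and the surfaces meeting each prism can be computed in $O(m\polylog m)$ time, which is deterministic for planes and expected otherwise.
\end{lemma}

Suppose that $F'$ arises from $F$ by at most $k$ deletions and any number of insertions. Every surface of $F$ strictly below a point of $P(F')$ has been deleted. Hence:
\begin{itemize}
\item[($\ast$)] Every point of $P(F')$ has level at most $k$ with respect to $F$.
\end{itemize}

\begin{remark}
Liu's sampling theorem enters our proofs only through Lemma~\ref{lem-cutting}, whose case of planes is older. Since we tolerate a factor $n^\eps$, the slightly larger cuttings of Kaplan et~al.~\cite{KaplanMRSS20} could replace Liu's in Section~\ref{sec-hausdorff}.
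\end{remark}

\subsection{Few Bad Surfaces are Enough}\label{sub-good-bad}

Fix a small constant $\delta>0$, let $r=n^\delta$, and let $\Omega$ be a square or the whole plane. For a parameter $m$ with $1\leq m\leq n$, a \emph{phase} starts with a set $F$ of at most $n$ surfaces and consists of at most $n/m$ updates to $F$. The following construction combines the nested cuttings of Agarwal and Matou\v{s}ek~\cite{AgarwalM95} with a variant of Chan's pruning rule~\cite{Chan10,Chan20}.

\begin{theorem}\label{thm-good-bad}
During a phase, one can maintain a partition of $F$ into good surfaces $G$ and bad surfaces $B$, together with a family of pairwise disjoint cells, such that:
\begin{itemize}
\item[(a)] $G$ only loses surfaces, and $B$, starting from the empty set, undergoes $O(rn/m)$ changes.
\item[(b)] Each cell is the intersection of $\Omega\times\R$ with $O(1)$ prisms, and the cells cover $P(F)\cap(\Omega\times\R)$.
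\item[(c)] Each cell has a fixed list of at most $r^2$ surfaces, which contains every good surface that meets the cell.
\item[(d)] The cells created in the whole phase have total number and total list length $O(rn)$.
\end{itemize}
The phase takes $O(rn\polylog n)$ time, which is expected for general distance functions.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-cutting}, there is a constant $c\geq1$ such that, for $r^2<k\leq n$, any set of at most $k$ surfaces has a $(k/r)$-shallow cutting with at most $cr$ prisms, each meeting at most $ck/r$ surfaces. Let $k_j=n(c/r)^j$, and let $J$ be the first index with $k_J\leq r^2$. Then $J=O(1/\delta)=O(1)$.

We maintain a tree of depth $J$. A node $u$ at depth $j$ has a region $C_u$ and a list $L_u$ with $|L_u|\leq k_j$. The root has the region $\Omega\times\R$ and lists all initial surfaces. The cells of the theorem are the regions at depth $J$.

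To \emph{expand} a node $u$ at depth $j<J$, we remove the deleted surfaces from $L_u$ and compute a $(k_j/r)$-shallow cutting of $L_u$. For each prism $\Delta$, we create a child with region $C_u\cap\Delta$, and we put on its list the \emph{good} surfaces of $L_u$ that meet $\Delta$. Then we expand the children recursively. The phase begins by expanding the root.

The \emph{load} of a surface is the number of lists on which it has been put during the phase, including lists that have since been discarded. As soon as its load reaches $m$, the surface becomes bad. It is never put on another list, but it stays on the lists that already contain it. A newly inserted surface is bad at once. When a surface, good or bad, is deleted, we increment a counter at every node that lists it. If the counter of a node $u$ at depth $j<J$ exceeds $k_j/r$, we discard the descendants of $u$, reset the counter, and expand $u$ again.

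A surface that is good now has been good throughout the phase, so (c) follows by induction on the depth. Between updates, at most $k_j/r$ surfaces have been deleted from the list for which the cutting at a node of depth $j$ was computed. By ($\ast$), that cutting covers $P(F)$. This gives (b), again by induction.

An expansion at depth $j$ creates at most $(cr)^i$ nodes at depth $j+i$, whose lists have total length at most $(cr)^ik_{j+i}=c^{2i}k_j$. Since $J=O(1)$, it creates $O(k_j)$ nodes and list entries in $O(k_j\polylog n)$ time. Except for the initial one, each expansion is preceded by more than $k_j/r$ increments of its counter, so we can charge $O(r)$ nodes and entries to each increment. There are at most $n/m$ deletions, and each causes at most $m$ increments. Thus $O(rn)$ nodes and entries are created in total, which proves (d) and the time bound. Finally, at most $O(rn/m)$ surfaces can reach load $m$, and at most $n/m$ surfaces are inserted or deleted. This proves (a).
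\end{proof}

\subsection{Cuttings that Segments Cross Rarely}

A segment may pass through all prisms of a shallow cutting. For planes, we avoid this by decomposing the convex hull of the prisms along the Dobkin--Kirkpatrick hierarchy. The low stabbing number of such decompositions is known~\cite{ChazelleS95}, and we include the short argument.

\begin{lemma}\label{lem-line}
Let $B$ be a set of at most $q$ planes, let $1\leq T\leq q$, and let a box be given. In $O(q\polylog q)$ time, one can compute $O(q/T)$ disjoint, relatively open simplices that cover all points of the box with level at most $T$. Each simplex has a list of $O(T)$ planes, and all other planes of $B$ lie strictly above its closure. Any segment meets $O(\log q)$ simplices, which can be found in $O(\polylog q)$ time.
\end{lemma}

\begin{proof}
Extend the box downward until its bottom lies below all planes. Clip the closures of the prisms of a $T$-shallow cutting to the box, and let $V$ be the set of the resulting $O(q/T)$ vertices. Then $K_0=\conv V$ contains all required points. Each point of $V$ has $O(T)$ planes on or below it. For a simplex with vertices in $V$, we list the planes that pass on or below one of its vertices. It remains to partition $K_0$ into such simplices.

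Let $K_0\supset K_1\supset\cdots$ be the hierarchy, which has $O(\log q)$ members and ends with a polytope of constant size. The vertex set $V_{i+1}$ of $K_{i+1}$ arises from $V_i$ by removing an independent set of vertices of constant degree. The \emph{pocket} of a removed vertex $v$ is $K_i\setminus\conv(V_i\setminus\{v\})$. It lies in the convex hull of $v$ and its neighbors, and it splits into $O(1)$ simplices spanned by these vertices. In particular, the pockets of different removed vertices are disjoint.

The pockets also cover $K_i\setminus K_{i+1}$. Indeed, a point $x$ of this set lies in an open halfspace that avoids $K_{i+1}$. The vertices of $K_i$ in this halfspace induce a connected graph and are independent. So there is exactly one of them, and $x$ lies in its pocket.

The pockets of all $K_i$, together with the last polytope, thus yield a partition into $O(q/T)$ simplices. A segment meets $K_i\setminus K_{i+1}$ in at most two intervals. Since the pockets are disjoint and open in $K_i$, each interval lies in one pocket. To find it, we shoot a ray from the interior of $K_{i+1}$ toward a point of the interval, and we take the removed vertex beyond the facet that the ray hits.
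\end{proof}

\section{Implicit Plane Sections}\label{sec-section}

We first construct a random subdivision of space for points on a convex surface. Then, we apply it recursively to represent the section of a polytope with a plane. Throughout this section, $\gamma\in(1/2,1)$ is a constant, which we will take close to $1/2$.

\subsection{Subdividing Points on a Convex Surface}

We identify a plane with an affine function on $\R^3$, and we say that it \emph{crosses} a set if the function takes both signs on that set. The next lemma adapts known ideas: Matou\v{s}ek's test sets~\cite{Matousek92a}, the use of zones by Agarwal and Matou\v{s}ek~\cite{AgarwalM94}, and the disjoint cells of Chan's partition trees~\cite{Chan12}. We replace their reweighting by the minimax theorem, since we need disjoint cells but only expected bounds.

We use the zone theorem of Aronov, Pellegrini and Sharir~\cite{AronovPS93}: in an arrangement of $m$ planes in $\R^3$, the cells that meet the boundary of a convex set have total complexity $O(m^2\log m)$.

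\begin{lemma}\label{lem-subdivision}
There is a constant $t=t(\gamma)$ with the following property. Let $X$ be a set of $s>t^2$ points on the boundary of a convex polytope inside an open box. In $O(s)$ time, one can draw a random partition of the box into $O(1)$ relatively open convex cells of constant complexity, each containing at most $s/t^2$ points, such that for every plane $h$,
\[
\Ex\Big[\sum_{\sigma\text{ crossed by }h}|X\cap\sigma|^\gamma\Big]\leq \frac{s^\gamma}{2}.
\]
\end{lemma}

\begin{proof}
Call the sum above the \emph{cost} of $h$. The hidden constants in the powers of $t$ below are independent of $t$.

\emph{Test planes.} After scaling, an affine function is a point on the boundary of the cube $[-1,1]^4$. Each $x\in X$ defines the hyperplane $\{g\mid g(x)=0\}$ in this space. We partition each of the eight facets of the cube into $O(t^{18})$ simplices, each crossed by at most $s/t^6$ of these hyperplanes. This takes $O(s)$ time~\cite{Chazelle93}. The vertices of the simplices are the \emph{test planes}.

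Any plane $h$ is a convex combination of the at most four vertices $g_1,g_2,\ldots$ of one simplex. Suppose that a relatively open convex cell $\sigma$ is crossed by $h$ but by no $g_i$. Then each $g_i$ has a constant sign on $\sigma$, and both a positive and a negative sign occur among them. Hence the hyperplane of every $x\in X\cap\sigma$ crosses the simplex. Therefore:
\begin{itemize}
\item[($\dagger$)] In any partition, the cells crossed by $h$ but by none of the $g_i$ contain at most $s/t^6$ points in total.
\end{itemize}

\emph{Candidates.} For every set $R$ of $O(t\log t)$ test planes, we form a \emph{candidate} partition. We take the bottom-vertex triangulation of the arrangement of $R$ within the box. Then we slice each simplex that contains more than $s/t^2$ points by parallel planes in a generic direction, so that each slice contains at most $s/t^2$ points. This adds $O(t^2)$ cells.

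Each point of $X$ lies in the closure of an arrangement cell that meets the boundary of a slightly enlarged copy of the polytope. By the zone theorem, every candidate therefore has at most $M=O(t^2\log^3t)$ cells that contain points of $X$.

\emph{The distribution.} Consider any probability distribution on the test planes. By the $\eps$-net theorem~\cite{HausslerW87}, there is a set $R$ of $O(t\log t)$ test planes such that every simplex not crossed by $R$ is crossed with probability at most $1/t$. For the candidate of $R$, the average cost of a test plane is at most
\[
M\cdot\frac1t\cdot\Big(\frac{s}{t^2}\Big)^\gamma=O(t^{1-2\gamma}\log^3t)\cdot s^\gamma\leq\frac{s^\gamma}{16},
\]
if $t$ is large enough. By the minimax theorem, there is a distribution on the candidates under which \emph{every} test plane has expected cost at most $s^\gamma/16$. There are $O(1)$ candidates and test planes. So we can evaluate all costs in $O(s)$ time and find this distribution by a linear program of constant size.

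For an arbitrary plane $h$, the cells crossed by some $g_i$ contribute at most $4\cdot s^\gamma/16$ in expectation. By ($\dagger$), the remaining cells contribute at most $M(s/t^6)^\gamma\leq Mt^{-3}s^\gamma\leq s^\gamma/4$.
\end{proof}

\subsection{Design of the Sections}

A set $E$ of bounded segments is \emph{skeletal} if the segments have disjoint relative interiors and lie on the edges of one convex polyhedron. They then also lie on the edges of the convex hull $P$ of their endpoints. If necessary, we add at most two points to make $P$ three-dimensional.

Each segment carries two \emph{weights}, one for each of its directions. A weight is an affine function of the three coefficients of a non-vertical plane. Where a segment passes through a plane $b$, we speak of a \emph{crossing}. The weight of the crossing is the value at $b$ of the weight for the direction that leads from below $b$ to above $b$. A query plane is always lowered by an infinitesimal amount, so it passes through none of the endpoints and vertices defined by the structure.

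\begin{theorem}\label{thm-section}
A skeletal set $E$ of $s$ segments can be preprocessed in $O(s\polylog s)$ total time so that the following holds. For any plane $b$ that is independent of the random choices, a \emph{section} can be built in expected $O(s^\gamma\polylog s)$ time. Given $j$ halfplanes in $b$, the section returns the total weight of the crossings in their intersection in $O((j+1)\polylog s)$ time.
\end{theorem}

\begin{proof}
\emph{The tree.} Let $X$ be the set of endpoints. The region of the root is an open box containing $P$. A node $v$ with region $C_v$ is a leaf if $|X\cap C_v|\leq t^2$. Otherwise, we apply Lemma~\ref{lem-subdivision} to $X\cap C_v$ with fresh randomness, and we give $v$ a child with region $C_v\cap\sigma$ for each cell $\sigma$. The tree has depth $O(\log s)$. Each region is defined by $O(\log s)$ planes, and the regions at one depth are disjoint.

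We distribute the segments as in a hereditary segment tree~\cite{ChazelleEGS94}. Each segment $e$ is passed to the root. If $e$ is passed to an inner node whose region contains an endpoint of $e$, it is passed on to all children. If $e$ is passed to any other node $v$, the \emph{piece} $e\cap C_v$ is stored at $v$, provided that it has positive length. Thus $e$ is split into $O(\log s)$ pieces. Each end of a piece at $v$ lies on one of $O(\log s)$ \emph{reference planes} of $v$. These are the planes defining $C_v$ and, for a leaf, one plane through each point of $X\cap C_v$.

\emph{Canonical sets.} At each node, we orient the pieces arbitrarily and group them by the pair $(\alpha,\beta)$ of reference planes of their first and second ends. A point on an edge of $P$ is not in the relative interior of any two-dimensional convex subset of $P$. Hence the first ends of a group lie on the boundary of the possibly degenerate convex polygon $P\cap\alpha$, and we rank them along this boundary. Those on one side of $b$ form at most two intervals of ranks, which can be found by binary search. The same holds for the second ends.

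We build a two-dimensional range tree on the two ranks. It returns the pieces of the group that cross $b$ as a disjoint union of $O(\log^2s)$ \emph{canonical sets}. For each returned set $Z$, the plane $b$ separates all first ends from all second ends. The total size of all canonical sets is $O(s\log^3s)$.

The crossings of $Z$ with $b$ lie on the convex curve $\Gamma=\partial P\cap b$. We claim that their cyclic order, up to reversal, does not depend on $b$. The affine functions that are negative on all first ends and positive on all second ends form a convex set, so we can move continuously between any two separating planes. Throughout the motion, the plane meets the interior of $P$, and the crossings move continuously along the boundary of the section of $P$. They never coincide, because the pieces have disjoint relative interiors. So their cyclic order is preserved.

When $Z$ is returned for the first time, we compute this order and the prefix sums of the weights along it, coefficient by coefficient and for both directions. We charge this work to the preprocessing.

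\emph{Building a section.} If $b$ misses $P$, the section is empty. Otherwise, we visit the root, and we visit a child of a visited node if $b$ crosses its cell $\sigma$. This reaches every node whose region meets $b$. Let $Y_i$ be the sum of $|X\cap C_v|^\gamma$ over the visited inner nodes at depth $i$. By Lemma~\ref{lem-subdivision}, $\Ex[Y_{i+1}]\leq\Ex[Y_i]/2$. Hence the expected number of visited nodes is $O(\sum_i\Ex[Y_i]+1)=O(s^\gamma)$.

We parametrize $\Gamma$ by the angle $\theta\in[0,2\pi)$ around an interior point of $P\cap b$. A halfplane meets $\Gamma$ in one arc, and a line meets it in at most two components. So for a visited node $v$, the set $\Gamma\cap C_v$ consists of $O(\log s)$ arcs, some of which may be single points. We find them by intersecting lines with $P$.

By binary search, we split each canonical set returned at $v$ according to these arcs and at the angle $0$. This gives $O(\polylog s)$ \emph{runs} per visited node. A run is contiguous in the stored order of its canonical set. Its \emph{span}, the part of $\Gamma$ between its first and last crossings, is contained in $C_v$. Each point of $\Gamma$ lies in at most one region per depth, and therefore in only $O(\polylog s)$ spans.

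The section consists of an interval tree on the spans and of the list of runs, sorted by their last crossings, with prefix sums of their weights. It is built in $O(\polylog s)$ time per visited node.

\emph{Queries.} To find the total weight of the crossings up to an angle $\theta$, we read off the weight of the runs that end before $\theta$. Then we do a binary search in each of the $O(\polylog s)$ runs whose span contains $\theta$. The intersection of $\Gamma$ with $j$ halfplanes consists of $O(j+1)$ arcs, which we find by intersecting $j$ lines with $P$ and sorting. Hence $O(j+1)$ such prefix queries suffice.
\end{proof}

\section{Data Structure}\label{sec-DS}

We first express the size and the volume as weighted counts of envelope vertices. Then, we handle a static set of segments against a dynamic set of planes. Finally, we let the segments change as well.

\subsection{Duality}\label{sub-duality}

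In general position, a hull with $f$ facets has $3f/2$ edges and $f/2+2$ vertices. Its volume is the sum of the signed volumes of the cones from the origin to its facets. So it suffices to maintain a sum over the facets.

After scaling, the inward normal of a facet lies on exactly one of the six faces of the cube $[-1,1]^3$. We keep one data structure for each face. By symmetry, consider the normals $(x,y,1)$ with $(x,y)\in\Omega=[-1,1]^2$. Map each point $p$ to the plane $h_p\colon z=p_1x+p_2y+p_3$, and let $F$ be the set of these planes. The facets $pp'p''$ under consideration correspond to the vertices $v=h_p\cap h_{p'}\cap h_{p''}$ of $P(F)$ over $\Omega$. Our task is to maintain
\[
\Psi=\sum_{v\text{ a vertex of }P(F)\text{ over }\Omega}\omega(v),
\]
where $\omega(v)=1$ for the size, and $\omega(v)$ is the signed cone volume for the volume.

Let $D$ be the determinant with rows $(p_1,p_2,1)$, $(p'_1,p'_2,1)$ and $(p''_1,p''_2,1)$, and let $z$ be the height of $v$. The $xy$-projection of the facet has area $|D|/2$, so the signed cone volume is $-|D|z/6$. By Cramer's rule, $\det(p,p',p'')=zD$. Therefore,
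\[
\omega(v)=-\sgn(D)\det(p,p',p'')/6.
\]

Now move along the line $h_p\cap h_{p'}$ in a direction whose $xy$-projection is $d$. The vector $d$ is orthogonal to $(p_1-p'_1,p_2-p'_2)$. We pass from below $h_{p''}$ to above it only if $(p_1-p''_1,p_2-p''_2)\cdot d>0$, and this inequality determines $\sgn(D)$. Hence, for a fixed direction of the line, $\omega$ is an affine function of the coefficients of the third plane. We use these functions as the weights of any segment on the line.

Whenever we test for a crossing or for membership in $P(B)$, each plane of $B$ is lowered by its own independent infinitesimal. Weights are evaluated on the original planes. By general position, this does not change $\Psi$. It ensures that no crossing lies on two planes of $B$ or at the end of a segment.

\subsection{Static Segments and Dynamic Planes}

For a set $E$ of weighted segments and a set $B$ of planes, let $\Phi(E,B)$ be the total weight of those crossings of $E$ with planes of $B$ that lie in $P(B)$.

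\begin{lemma}\label{lem-static}
Let $E$ be a skeletal set of $s\leq q^2$ segments, where $q\leq n$. Let $B$ be a dynamic set of at most $q$ planes. After expected $O^*(s+q)$ preprocessing time, each change to $B$ and each evaluation of $\Phi(E,B)$ takes expected amortized $O^*(q)$ time.
\end{lemma}

\begin{proof}
Assume $s\geq1$, and let $T=\lceil s/q\rceil\leq q$. We rebuild everything after every $T$ changes to $B$, and we call the time between two rebuilds an \emph{epoch}.

At the start of an epoch, we apply Lemma~\ref{lem-line} to the current set $B$, the level $T$, and a box containing $E$. For each simplex $C$, let $E_C$ be the skeletal set of the intersections $e\cap C$ of positive length, and let $s_C=|E_C|$. Then $s_C\leq s$ and $\sum_Cs_C=O(s\log q)$. We preprocess each nonempty $E_C$ by Theorem~\ref{thm-section}.

Let $B_C$ be the list of $C$. During the epoch, we add every inserted plane to all lists, and we remove every deleted plane from the lists. Thus only $O(T)$ planes ever belong to $B_C$. For each of them, we build its section of $E_C$ when it joins the list.

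By ($\ast$), the simplices cover the part of $P(B)$ inside the box throughout the epoch. Within $C$, the planes outside $B_C$ play no role. Hence
\[
\Phi(E,B)=\sum_C\Phi(E_C,B_C).
\]
To evaluate one term, we compute $P(B_C)$ from scratch. Each of its facets is an intersection of halfplanes in a plane $b\in B_C$, and we query the section of $b$ with these halfplanes. There are $O(T)$ halfplanes in total, so a term takes $O^*(T)$ time. All $O(q/T)$ terms take $O^*(q)$ time.

It remains to bound the cost of the sections. By the Cauchy--Schwarz inequality and $Tq\leq s+q$, their expected cost in one epoch is, up to polylogarithmic factors,
\[
T\sum_Cs_C^\gamma\;\leq\;s^{\gamma-1/2}\,T\sum_C\sqrt{s_C}\;=\;O\Big(s^{\gamma-1/2}\,T\sqrt{\tfrac qT\cdot s\log q}\Big)\;=\;O^*(s+q).
\]
The other work at the start of an epoch also takes $O^*(s+q)$ time. Spread over the $T$ changes of the preceding epoch, this is $O^*(q)$ per change.
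\end{proof}

The same bounds hold for vertices in place of segments.

\begin{corollary}\label{cor-vertices}
Let $V$ be a set of $s\leq q^2$ vertices of a convex polyhedron, with real weights $\omega$. The sum of $\omega(v)$ over $v\in V\cap P(B)$ can be maintained within the bounds of Lemma~\ref{lem-static}.
\end{corollary}

\begin{proof}
Every point of $V$ is a vertex of $\conv V$. Take a spanning tree of the edge graph of $\conv V$ with root $o$; its edges form a skeletal set. Let $\pi(u)$ be the parent of $u$, and let $W(u)$ be the total weight of the subtree of $u$. Write $[u]=1$ if $u\in P(B)$, and $[u]=0$ otherwise. Telescoping along the paths to the root gives
\[
\sum_{v\in V}\omega(v)[v]=W(o)[o]+\sum_{u\neq o}W(u)\big([u]-[\pi(u)]\big).
\]
The difference $[u]-[\pi(u)]$ is the number of times the edge leaves $P(B)$ when traversed from $u$, minus the number of times it does so when traversed from $\pi(u)$. So we give these two directions the constant weights $W(u)$ and $-W(u)$, and the last sum becomes $\Phi$. The value $[o]$ is computed in $O(q)$ time.
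\end{proof}

\subsection{Composition}

We divide the updates into phases of about $\sqrt n$ updates, where $n$ is the number of points at the start of the phase. In each phase, we apply Theorem~\ref{thm-good-bad} with $m=\sqrt n$.

\subparagraph{Elements.}
For each cell $C$, we store the vertices of $P(G)$ in $C$, and the intersections of positive length of $C$ with the edges of $P(G)$. We call them vertex and segment \emph{elements}, and we weight them as in Section~\ref{sub-duality}.

Since $C$ is closed downward, a plane that misses $C$ lies strictly above it. By Theorem~\ref{thm-good-bad}(c), the elements of $C$ are therefore determined by the good planes on its list, and they can be computed in $O(r^2\log r)$ time. We compute them when $C$ is created. Whenever a plane on its list leaves $G$, we destroy them and create them anew. By Theorem~\ref{thm-good-bad}(d), this happens $O(rn)$ times, so $O(r^3n)$ elements are created in the phase.

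Let $q=\Theta(r^{3/2}\sqrt n)$ be large enough that $q^2$ bounds the number of elements created and $q$ bounds the number of changes to $B$. Then $q=O^*(\sqrt n)$.

\subparagraph{Three Kinds of Vertices.}
Write $\Psi=\Psi_0+\Psi_1+\Psi_2$, according to whether a vertex lies on no bad plane, on one, or on at least two. We have $P(F)=P(G)\cap P(B)$, and the cells are disjoint and cover $P(F)$ over $\Omega$. Hence:
\begin{itemize}
\item $\Psi_0$ is the total weight of the vertex elements in $P(B)$.
\item $\Psi_1=\Phi(E,B)$, where $E$ is the set of segment elements.
\item The vertices counted by $\Psi_2$ are the endpoints, lying over $\Omega$, of the intersections of the edges of $P(B)$ with $P(G)$.
\end{itemize}
For $\Psi_2$, we keep $G$ in a known dynamic structure for linear programming queries in $\R^3$, which has $O^*(n)$ preprocessing time and $O^*(1)$ query and amortized update time~\cite{AgarwalM95,Chan10}. Two such queries intersect a line with $P(G)$. After each update, we compute $P(B)$, query its $O(q)$ edges, and remove duplicates. This takes $O^*(q)$ time.

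\subparagraph{Signed Batches.}
Both $\Psi_0$ and $\Psi_1$ are sums in which the contribution of an element depends only on that element and on the current set $B$. This contribution is also defined for a destroyed element. We can therefore use a signed form of the logarithmic method~\cite{BentleyS80}.

Let $S_0=\emptyset$, let $S_1$ be the set of elements at the start of the phase, and let $S_{i+1}$ be the set after the $i$-th update. At time $i$, the binary expansion of $i$ splits $(0,i]$ into $O(\log n)$ dyadic intervals, which we call \emph{active}. An active interval $(i_1,i_2]$ has a positive \emph{batch} $S_{i_2}\setminus S_{i_1}$ and a negative batch $S_{i_1}\setminus S_{i_2}$. The sum over $S_i$ equals the sum over the positive batches minus the sum over the negative batches.

Each batch is a subset of the elements present at \emph{one} moment. So its vertices are vertices of one convex polyhedron, and its segments are skeletal. When an interval becomes active, we build the structures of Lemma~\ref{lem-static} and Corollary~\ref{cor-vertices} for its two batches. As long as it stays active, we report all changes of $B$ to them, and we evaluate them after each update.

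\subparagraph{Time Analysis.}
There are $O(\sqrt n)$ dyadic intervals, and each becomes active at most once. The creation or destruction of an element falls into $O(\log n)$ intervals, so the batches have total size $O(q^2\log n)$. Their preprocessing thus takes expected $O^*(q^2+q\sqrt n)=O^*(n)$ time.

There are at most $q$ changes to $B$ and $O(\sqrt n)$ evaluations. Each involves $O(\log n)$ active batches at an amortized cost of $O^*(q)$ per batch, which is again $O^*(n)$ in total. Maintaining the cells, the elements and $\Psi_2$ also takes $O^*(n)$ time per phase.

The planes for which we build sections are determined by the updates alone, since Theorem~\ref{thm-good-bad} and Lemma~\ref{lem-line} are deterministic for planes. The reported values are exact, so they reveal nothing about the random choices. The independence required by Theorem~\ref{thm-section} therefore holds even for adaptively chosen updates. A phase takes expected $O^*(n)$ time and space, and we obtain our main result.

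\begin{theorem}\label{thm-main}
For every fixed $\eps>0$, the numbers of vertices, edges and facets and the volume of the convex hull of $n$ points in general position in $\R^3$ can be maintained under insertions and deletions in expected amortized $O(n^{1/2+\eps})$ time per update. The expected preprocessing time and space are $O(n^{1+\eps})$.
\end{theorem}

\begin{remark}\label{rm-barrier}
Maintaining the size is at least as hard as circular range counting in the plane. Let $X$ be a planar point set, and let the query disks come from a fixed finite family, with no point of $X$ on their boundaries. For each $x\in X$, place a tiny triangle in the plane tangent to the paraboloid $z=\|\cdot\|^2$ above $x$, around the point of tangency. Let $Y$ be the set of all corners, so that the triangles are facets of $\conv Y$. Let $Y'$ consist of $Y$ and one point just outside the center of each triangle.

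The point $p=(c,\|c\|^2-\rho^2)$ lies beyond the triangle of $x$ if and only if $\|x-c\|<\rho$. If the additional points are close enough to their triangles, the vertex counts of $\conv(Y'\cup\{p\})$ and $\conv(Y\cup\{p\})$ differ by the number of points of $X$ outside the disk. All of this survives a small perturbation into general position. So two insertions and two deletions answer a counting query. With $O(n^{1+\eps})$ space, no query exponent below $1/2$ is known for that problem.
\end{remark}

\section{Hausdorff Distance}\label{sec-hausdorff}

Let $A$ be a set of points in the plane, and let $F$ be a set of general distance functions as in Section~\ref{sub-surfaces}. The \emph{value} of $a\in A$ is $\min_{f\in F}f(a)$, and the directed Hausdorff distance is the largest value. Let $n=|A|+|F|$.

\begin{theorem}\label{thm-hausdorff}
For every fixed $\eps>0$, the directed Hausdorff distance can be maintained under insertions and deletions in both $A$ and $F$ in expected amortized $O(n^{3/4+\eps})$ time per update.
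\end{theorem}

\begin{proof}
We use phases of about $n^{1/4}$ updates, and we apply Theorem~\ref{thm-good-bad} with $m=n^{3/4}$ and $\Omega=\R^2$. Thus $|B|=O^*(n^{1/4})$. Call a point \emph{old} if it has been present since the start of the phase.

We modify the tree so that the projection of a region at depth $j$ contains at most $k_j$ old points. To this end, an expansion slices its prisms further by vertical planes. This adds $O(r)$ children and only changes the constant $c$. The projections of the cells are disjoint, and each contains at most $r^2$ old points.

For a point $a$, consider the cell whose projection contains $a$. Let $g(a)$ be the minimum of $f(a)$ over the good surfaces $f$ on its list, or $\infty$ if there is none. Let $\beta(a)=\min_{f\in B}f(a)$. If the value of $a$ is attained by a good surface $f$, then $(a,f(a))\in P(F)$ lies in that cell, so $f$ is on its list. Hence the value of $a$ is $\min\{g(a),\beta(a)\}$.

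We store $g(a)$ for all old points. By Theorem~\ref{thm-good-bad}(d), these numbers undergo $O(r^3n)=O^*(n)$ changes per phase, each computable in $O^*(1)$ time. After every update, we evaluate each of the $O(n^{1/4})$ new points directly, in $O^*(n^{1/4})$ time per point.

For the old points, we use semialgebraic range counting in the plane~\cite{AgarwalM94}. For $s$ points and ranges of constant description complexity, it has $O(s\log s)$ preprocessing time and $O(s^{1/2+\eps})$ query time. We add two levels of range trees, one on $g(a)$ and one on the index of $a$. We make the structure dynamic by the logarithmic method, treating a deletion as the insertion of a copy with weight $-1$. A change then takes amortized $O^*(1)$ time, and a query takes $O^*(\sqrt n)$ time.

After each update, we decompose the projected lower envelope of $B$ into $O(|B|)$ disjoint regions of constant description complexity, in $O(|B|^{2+\eps})$ time~\cite{AgarwalSS96}. For any $\rho$, the set $\{x\mid\beta(x)>\rho\}$ is then a disjoint union of $O(|B|+1)$ admissible ranges. So we can count the old points with value greater than $\rho$ and index in a given interval in $O^*(n^{3/4})$ time. By binary search on the index, we can also draw one of the old points with value greater than $\rho$ uniformly at random.

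We start with $\rho=-\infty$ and repeatedly replace $\rho$ by the value of such a random point, until none is left. This finds the largest value in expected $O(\log n)$ rounds. Each update thus takes expected $O^*(n^{3/4})$ time, in addition to the $O^*(n)$ time per phase.
\end{proof}

For two planar point sets in the Euclidean metric, running the structure in both directions gives the Hausdorff distance within the same bound.

\section{Concluding Remarks}\label{sec-conclusion}

We have used the level of a shallow cutting as a budget of deletions, and we have combined two such uses with implicit plane sections. As a result, the size and the volume of a three-dimensional convex hull can be maintained as fast as planar range counting queries are known to be answerable in near-linear space, up to a factor $n^\eps$. We prove no unconditional lower bound. Remark~\ref{rm-barrier} does not rule out faster updates with substantially more space.

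It remains to replace $n^\eps$ by a polylogarithmic factor and to make the bound deterministic and worst-case. Our sections add up weights that are affine in the query plane, so they do not apply to the surface area or to the largest empty circle. For the Hausdorff distance, the exponent $1/2$ seems to need another idea, since the answer also depends on points far from the curve along which the good and the bad envelopes meet.

\end{document}
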